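\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,amssymb]{revtex4-2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Global Uniqueness of the Flat Friedmann-Robertson-Walker Spacetime\\
and Absence of Self-Similar Black Holes in Brans-Dicke Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider spherically symmetric self-similar solutions of Brans-Dicke theory
which contain a perfect fluid with $p=(\gamma-1)\mu$, $1\le\gamma<2$, $\mu>0$,
and approach the flat Friedmann-Robertson-Walker (FRW) spacetime at large
distance. We prove from the nonlinear equations that they are exactly FRW outside
the cosmological horizon. Inside it, local uniqueness fails: a one-parameter
family of scalar waves can be attached. Nevertheless, no continuation contains a
regular black hole event horizon, even if sonic points and shocks are allowed. In
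a decelerating universe, the only continuation with a regular center is FRW
itself. Thus a primordial black hole cannot grow self-similarly in an
asymptotically FRW universe. The proof holds for every admissible Brans-Dicke
parameter and includes general relativity.
\end{abstract}

\maketitle

\section{Introduction}

Strong inhomogeneities in the early universe may collapse to primordial black
holes (PBHs)~\cite{zn,hawking71}. The present masses of PBHs, and hence the
observational constraints on them, depend on how much they accrete. A Newtonian
estimate by Zel'dovich and Novikov suggested that a PBH born with the size of the
particle horizon keeps pace with that horizon~\cite{zn}. Such growth would be
described by a self-similar solution.

In general relativity, Carr and Hawking~\cite{ch} for radiation, and Bicknell and
Henriksen~\cite{bh} for $p=(\gamma-1)\mu$, found that a self-similar black hole
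cannot be attached through a sonic point to the flat Friedmann-Robertson-Walker
(FRW) universe. Black hole solutions do exist if a solid angle deficit is
admitted at infinity. Harada, Maeda and Carr proved non-existence for a
decelerating universe containing only a scalar field~\cite{hmc}, and found
numerically that asymptotically FRW black holes exist for
$0<\gamma<2/3$~\cite{mhc}. Asymptotic solutions for a scalar field with a
potential were obtained in Ref.~\cite{khm}, a fluid together with such a field
was treated as a dynamical system in Ref.~\cite{cg}, and shocks running into dust
were studied numerically in Ref.~\cite{nusser}. See Ref.~\cite{chm} for a review.

In Brans-Dicke theory the gravitational coupling evolves with the universe. Work
on PBHs in this theory has mostly concerned whether a black hole remembers the
coupling at its formation~\cite{barrow,jacobson,hgc}. Self-similar growth was
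examined by Maeda, Koga and Maeda~\cite{mkm}, who linearized the equations at
large distance and found no decaying perturbation of the FRW solution when the
energy density is positive. They left open the possibility of attaching another
solution at the particle horizon or at the sonic point, where the equations are
singular. This is the case relevant to a black hole formed by causal processes.
The known non-existence proofs do not settle it. They rest on the behavior of
solutions in a subsonic region~\cite{ch,hmc}, whereas in Brans-Dicke theory a
scalar wave runs ahead of the sound front and disturbs the fluid where it is
still supersonic.

In this paper we solve the global problem. We first prove the uniqueness outside
the horizon without linearization, and show that non-trivial solutions can indeed
be attached at the horizon. We then prove that no continuation has a regular
black hole event horizon and, for decelerating expansion, that only the FRW
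solution has a regular center. Any number of sonic points and shocks is allowed.
The main tool is a maximum principle, Eq.~(\ref{key}) below, which is analogous
to the one behind Colding's sharp gradient estimate in Riemannian
geometry~\cite{colding}. The speed of light is set to unity, and $C$ denotes
positive constants which may change from line to line.

\section{Self-similar field equations in Brans-Dicke theory}

The metric $g_{\mu\nu}$ and the Brans-Dicke field $\phi>0$ are governed by the
action
\begin{equation}
I=\frac{1}{16\pi}\int d^4x\sqrt{-g}
\left(\phi\,{\cal R}-\frac{\omega}{\phi}\phi_{,\mu}\phi^{,\mu}\right)+I_{\rm fluid},
\qquad \omega>-\frac32 .
\end{equation}
The fluid obeys $p=w\mu$, with $w\equiv\gamma-1$ and $0\le w<1$. We put
\begin{equation}
\alpha\equiv\frac{1}{\sqrt{2\omega+3}},\qquad
\beta\equiv\frac{4-3\gamma}{2-\gamma}\,\alpha ,
\end{equation}
and pass to the Einstein frame~\cite{dicke} by $\tilde g_{\mu\nu}=\phi g_{\mu\nu}$,
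$\phi=e^{2\alpha\varphi}$ and $\tilde T_{\mu\nu}=4\pi T_{\mu\nu}/\phi$. The causal
structure and the equation of state are unchanged, and the field equations become
\begin{equation}
\tilde G_{\mu\nu}=2\varphi_{,\mu}\varphi_{,\nu}
-\tilde g_{\mu\nu}(\tilde\nabla\varphi)^2+2\tilde T_{\mu\nu},\qquad
\tilde\Box\varphi=\alpha\tilde T,\qquad
\tilde\nabla^\nu\tilde T_{\mu\nu}=-\alpha\tilde T\varphi_{,\mu}.
\label{field}
\end{equation}

As in Refs.~\cite{ct,mkm}, a spherically symmetric solution is called
self-similar if there is a vector $\xi$ orthogonal to the spheres such that
${\cal L}_\xi g_{\mu\nu}=2g_{\mu\nu}$, ${\cal L}_\xi\phi=\kappa\phi$ and
${\cal L}_\xi\mu=(\kappa-2)\mu$, where $\kappa$ is constant. The solutions of
interest have $\kappa\ne-2$ (see Sec.~\ref{sec:frw}). Then
$\tilde\xi=2\xi/(2+\kappa)$ satisfies
${\cal L}_{\tilde\xi}\tilde g_{\mu\nu}=2\tilde g_{\mu\nu}$ and
${\cal L}_{\tilde\xi}\varphi=k\equiv\kappa/[\alpha(2+\kappa)]$. Wherever
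$\tilde\xi$ is not null, we can choose coordinates with $\tilde\xi=\partial_\tau$
and
\begin{align}
d\tilde s^2&=R^2\left[K(x)(-d\tau^2+dx^2)+d\Omega^2\right],\qquad
R=e^\tau S(x),\\
d\varphi&=k\,d\tau+\Pi(x)\,dx,\qquad
(\tilde\mu+\tilde p)(\tilde U_\mu dx^\mu)^2=E(x)\left[d\tau+V(x)\,dx\right]^2 .
\end{align}
Here $E>0$, and $V$ is the velocity of the similarity surfaces $x={\rm const}$
relative to the fluid. We write
\begin{equation}
\epsilon\equiv1-V^2,\qquad \sigma\equiv\frac{S'}{S},\qquad
\nu\equiv\sigma+\frac{K'}{2K},\qquad \D u\equiv\frac{(S^2u)'}{S^2},
\end{equation}
where a prime denotes $d/dx$. The normalization of the 4-velocity gives
$\gamma\tilde\mu R^2K=E\epsilon$. The similarity surfaces are therefore timelike
($K>0$) for $V^2<1$ and spacelike ($K<0$) for $V^2>1$.

Equations (\ref{field}) reduce to
\begin{align}
\nu&=k\Pi+EV,\label{e1}\\
\sigma'&=1-\sigma^2+2\nu\sigma-k^2-\Pi^2-E(1+V^2),\label{e2}\\
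\D\sigma&=2+K-M,\label{e3}\\
\D\Pi&=2k-\beta M,\label{e4}\\
\D(EV)&=2E-(1-\beta k)M,\label{e5}\\
Q'&=2EV(1-\sigma V)+(\beta\Pi-\nu)M,\label{e6}
\end{align}
where
\begin{equation}
M\equiv\frac{1-w}{\gamma}E\epsilon,\qquad Q\equiv\frac{E(V^2+w)}{\gamma}.
\end{equation}
Equations (\ref{e1}) and (\ref{e2}) are the difference and the sum of the
Raychaudhuri equations along $\partial_\tau\pm\partial_x$, and (\ref{e3}) is the
trace of the Einstein equations over the $(\tau,x)$ plane. The other three are
the scalar field equation and the energy and momentum balance of the fluid. The
angular Einstein equation follows from the Bianchi identity. From (\ref{e2}) and
(\ref{e3}) we obtain the constraint
\begin{equation}
K=\sigma^2-1+2\nu\sigma-k^2-\Pi^2-2Q.\label{con}
\end{equation}
Conversely, if $\nu$ and $K$ are defined by (\ref{e1}) and (\ref{con}), the
remaining equations imply $K'=2(\nu-\sigma)K$. General relativity is the case
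$\beta=k=\Pi=0$.

\section{The flat FRW solution and deviations from it}
\label{sec:frw}

In the Einstein frame, Nariai's flat FRW solution~\cite{nariai} has the scale
factor $\tilde t^{\,q}$ and $\varphi=k\ln\tilde t+{\rm const}$. In the present
variables it reads
\begin{equation}
E=E_0,\qquad \Pi=kV,\qquad \sigma=qV+\frac nV,\qquad
K=\frac{n^2\epsilon}{V^2},\qquad V'=n\epsilon,
\end{equation}
with
\begin{gather}
q=\frac{2}{3\gamma+(2-\gamma)\beta^2},\qquad k=\beta q,\qquad
E_0=q-k^2=\frac\gamma2\,(3q^2-k^2),\label{par1}\\
n\equiv1-q,\qquad b\equiv3q-1=\frac{(1-w)E_0}{\gamma q}.\label{par2}
\end{gather}
Its energy density is positive if and only if $\beta^2<3$, that is,
\begin{equation}
\omega>-\frac32+\frac{(3\gamma-4)^2}{6(2-\gamma)^2}.\label{pos}
\end{equation}
This is the condition found in Ref.~\cite{mkm}, and we assume it throughout. It
gives $1/3<q\le2/(3\gamma)$ and $0<b\le1$.

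The value of $k$ in (\ref{par1}) corresponds to
$\kappa=2(4-3\gamma)/[4+3\gamma(2-\gamma)\omega]$. We assume that this
denominator is non-zero, since otherwise the original metric is not self-similar.
As $k$ is finite, $\kappa\neq-2$. The scale factor in the original frame is
$t^{q_J}$, with $1-q_J=(1+\kappa/2)n$. We speak of decelerating expansion if
$q_J<1$, i.e., $2+\kappa>0$, and of accelerating expansion otherwise. The vector
$\tilde\xi$ points to the future in the first case and to the past in the second.
The null surface $V=1$ will be called the cosmological horizon. It is the
particle horizon in the first case and the cosmological event horizon in the
second.

An asymptotically FRW solution has the same $k$ as the FRW solution. For any
solution with this $k$ and $V>0$, we define the deviations $\delta$, $h$ and $B$
by
\begin{equation}
E=E_0(1+\delta),\qquad \sigma V=1-H\epsilon,\quad H\equiv q+h,\qquad
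\Pi=V(k+L),\quad L\equiv\frac{\epsilon B}{V^2}.\label{dev}
\end{equation}
Then $M=qb(1+\delta)\epsilon$. Comoving coordinates are given by
$d\ln\tilde t=d\tau+Vdx$ and $d\ln\tilde r=d\tau+dx/V$, in which
\begin{gather}
d\tilde s^2=R^2\left[\frac K\epsilon
\left(-\frac{d\tilde t^2}{\tilde t^2}+V^2\frac{d\tilde r^2}{\tilde r^2}\right)
+d\Omega^2\right],\nonumber\\
d\ln R=H\,d\ln\tilde t+(1-H)\,d\ln\tilde r,\qquad
d\varphi=(k-B)\,d\ln\tilde t+B\,d\ln\tilde r.\label{comov}
\end{gather}
Let a dot denote the derivative with respect to $s\equiv\ln(\tilde r/\tilde t)$,
so that $ds=\epsilon\,dx/V$. In terms of the variable $z=r/t$ of Ref.~\cite{mkm},
$s=(1+\kappa/2)\ln z$. With $X\equiv\dot\delta/(1+\delta)$, Eqs.~(\ref{e5}),
(\ref{e6}), (\ref{e2}) and (\ref{e4}) become, in this order,
\begin{align}
\dot V/V&=n+2h-X,\label{d1}\\
(V^2-w)X&=(1-w)V^2y,\qquad y\equiv2h+E_0\delta-\beta nL,\label{d2}\\
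\dot h&=\frac{1-\gamma H}{1-w}X-3h(1-H)+B\left[B+\beta(2h-n)\right],\label{d3}\\
\epsilon\dot B&=-\left[2-2H\epsilon-(1+V^2)(n+2h-X)\right]B+kV^2(X-b\delta).
\label{d4}
\end{align}
Equations (\ref{con}) and (\ref{e1}) become
\begin{align}
\frac K\epsilon&=\frac{(1-H)^2}{V^2}-h(4q+h)
+\frac{2E_0}{\gamma}(1-\gamma H)\delta+L\left[2k(1-H)-B\right],\label{d5}\\
\frac{d}{ds}\ln\frac{V^2K}{\epsilon}
&=2(h+kB)+\frac2\epsilon\left(2h-X+V^2E_0\delta\right).\label{d6}
\end{align}
All these equations are exact. The FRW solution is $\delta=h=B=0$ with
$V\propto e^{ns}$.

\section{Global uniqueness of the self-similar asymptotically FRW solution}

We call a solution asymptotically FRW if the ratios of the comoving metric
coefficients, of $\mu$ and of $\phi$ to their FRW values tend to $1$ as
$s\to\infty$. Nothing is assumed about their derivatives or about the rate of
convergence. For decelerating expansion this is the definition used in
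Ref.~\cite{mkm}. For accelerating expansion, spatial infinity is at $z\to0$
(cf.~Ref.~\cite{khm}), while the limit $z\to\infty$ examined in Ref.~\cite{mkm}
is the center.

\subsection{Outside the cosmological horizon}

There are no shocks for $V>1$, because the similarity surfaces are spacelike. By
(\ref{comov}), an asymptotically FRW solution satisfies
\begin{equation}
\delta\to0,\qquad \frac{V^2K}{\epsilon}\to n^2,\qquad Ve^{-ns}\to{\rm const}>0,
\end{equation}
and the improper integrals $\int^\infty h\,ds$ and $\int^\infty B\,ds$ converge.

We first show that $B$ and $h$ tend to zero. Put $\ell\equiv\Pi/[(1+\delta)V]-k$,
so that $L=(1+\delta)\ell+k\delta$. Equations (\ref{e4}) and (\ref{e5}) give
\begin{equation}
\dot\ell=b\ell+\frac{2}{V^2-1}\left(\ell+\frac{k\delta}{1+\delta}\right).
\label{ell}
\end{equation}
Since $b>0$, either $\ell\to0$ or $\ell\to\pm\infty$. The latter would make
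$\int B\,ds$ diverge, so $\ell$, $L$ and $B$ tend to zero. Equation (\ref{d5})
then gives $h(4q+h)=o(1+h^2)$. By continuity $h\to0$ or $h\to-4q$, and the
convergence of $\int h\,ds$ selects $h\to0$.

Next we define
\begin{equation}
\zeta\equiv\frac{V^2K}{\epsilon}-(1-H)^2,\qquad
\eta\equiv\frac{|\zeta|}{V^2},\qquad \varrho\equiv\sqrt{\delta^2+\ell^2},
\end{equation}
all of which tend to zero. Equation (\ref{d5}) reads
\begin{equation}
\frac{\zeta}{V^2}=-2qy+\frac{2E_0}{\gamma}\delta+O(\varrho^2+h^2).
\end{equation}
Hence $h=O(\varrho+\eta)$, and (\ref{d2}) with (\ref{par2}) gives
$X=b\delta+o(\varrho)+O(\eta)$. Together with (\ref{ell}), (\ref{d3}) and
(\ref{d6}), this yields, almost everywhere for large $s$,
\begin{equation}
\dot\varrho\ge\frac b2\varrho-C\eta,\qquad |\dot\zeta|\le C(\varrho+\eta).
\end{equation}
The first inequality implies $\int_s^\infty\varrho\le C\int_s^\infty\eta$, and the
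second then implies
\begin{equation}
\sup_{[s,\infty)}|\zeta|\le C\sup_{[s,\infty)}|\zeta|\int_s^\infty V^{-2}ds .
\end{equation}
The last integral tends to zero. Therefore $\zeta=0$, and so
$\delta=\ell=h=B=0$, for all large $s$. Since the system (\ref{d1})--(\ref{d4})
is regular for $V>1$, we conclude that \emph{an asymptotically FRW self-similar
solution is exactly FRW from spatial infinity down to the cosmological horizon.}

\subsection{Non-trivial solutions attached at the cosmological horizon}
\label{sec:family}

Written with $x$ as the independent variable, Eqs.~(\ref{d1})--(\ref{d4}) form an
autonomous system for $(\epsilon,\delta,h,B)$, which is smooth near the origin
because $w<1$. Its linear part is
\begin{equation}
\epsilon'=-2n\epsilon,\qquad \delta'=h'=0,\qquad
B'=-2qB+k\left[2h+(E_0-b)\delta\right].
\end{equation}
The eigenvalues are $-2n$, $-2q$, $0$ and $0$. By the stable manifold
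theorem~\cite{kelley}, there is a two-dimensional invariant manifold, tangent to
the $(\epsilon,B)$ plane, on which every orbit approaches the origin
exponentially as $x\to\infty$. The orbits on it with $\epsilon>0$ form a
one-parameter family, and only one of them is FRW.

Each of these orbits reaches $V=1$ at a finite $s$, with $K/\epsilon\to n^2$. The
right-hand side of (\ref{d6}) tends to zero there, because (\ref{d2}) gives
$y-X=-w\epsilon X/[(1-w)V^2]$. Thus the metric (\ref{comov}), $\phi$ and $\mu$
join the FRW exterior with continuous first derivatives, and there is no surface
layer. We conclude that \emph{there is a one-parameter family of non-trivial
solutions which are exactly FRW outside the cosmological horizon.} They describe
a scalar wave whose front is the horizon. The same mechanism is known for a
scalar field without a fluid~\cite{brady,hmc}.

\subsection{Decelerating expansion case}
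\label{sec:main}

We now consider an arbitrary continuation into the region where the similarity
surfaces are timelike. By this we mean a solution of (\ref{e1})--(\ref{e6}) on an
interval $x_-<x<\infty$, with $K>0$, $E>0$ and $V^2<1$, such that
\begin{equation}
V\to1,\quad \delta\to0,\quad h\to0,\quad B=O(1)\qquad(x\to\infty).\label{match}
\end{equation}
The functions $S$, $K$, $\sigma$, $\Pi$, $EV$ and $Q$ are continuous. The
functions $E$ and $V$ are continuous except for isolated jumps, which are shocks.
They need not be differentiable at sonic points, where $V^2=w$. The continuity of
$EV$ and $Q$ is the Rankine-Hugoniot condition~\cite{ct}, and it implies that the
product of the two values of $V$ at a shock is $w$. We impose the usual entropy
condition that the fluid enters a shock from the supersonic side, $V^2>w$.

We examine two kinds of inner boundary as $x\to x_-$.
\begin{itemize}
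\item[(I)] \emph{A regular horizon:} $K\to0$, while $\sigma$, $\Pi$ and $E$
remain bounded.
\item[(II)] \emph{A regular center:} $x_-=0$ after a shift of $x$; $S/x$ has a
finite positive limit; $x\sigma\to1$, $x^2K\to1$ and $V\to0$; $\Pi$ is bounded;
and $\delta$ has a finite limit $\delta_c$.
\end{itemize}
Note that $K=-\tilde\xi^2/R^2$ and
$E=(\tilde\mu+\tilde p)(\tilde U\cdot\tilde\xi)^2$, and that $\sigma$ and $\Pi$
are the derivatives of $\ln R$ and $\varphi$ along the dual of $\tilde\xi$ in the
radial plane. Hence (I) holds at any null similarity surface with $R>0$ where the
metric and $\varphi$ are $C^1$ and the fluid stress tensor is bounded. The event
horizon of a self-similar black hole is a null similarity surface. If the
spacetime is non-singular on and outside it, the region just inside the particle
horizon therefore ends at a boundary of type (I).

We assume (I) or (II), and show that the solution is FRW.

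\subsubsection{Elementary inequalities}

The constraint (\ref{con}) can be written as
\begin{equation}
K=(\sigma^2-1)+(2k\Pi\sigma-k^2-\Pi^2)
+2E\left(V\sigma-\frac{V^2+w}{1+w}\right).\label{con2}
\end{equation}
None of the three terms is positive if $|\sigma|\le1$ and $V\sigma\le V^2$. Thus
$\sigma$ cannot vanish. Since $\sigma\to1$ as $x\to\infty$, we have $\sigma>0$
everywhere.

In case (I), $K'/K=2(\nu-\sigma)$ is bounded, so $x_-=-\infty$. Moreover
$\sigma(\sigma+2\nu)>1$ by (\ref{con}), so $\sigma$ is bounded away from zero and
$S\to0$ exponentially. In both cases, therefore, $S^2\sigma$, $S^2\Pi$ and
$S^2EV$ vanish at $x_-$. Equation (\ref{e5}) reads $\D(EV)=E(2-b\epsilon)>0$,
which gives $V>0$. Then (\ref{con2}) gives $\sigma>V$. Hence
\begin{equation}
0<V<1,\qquad H<1.\label{ineq1}
\end{equation}
The fluid moves towards smaller $x$, so every shock is supersonic on its outer
side and subsonic on its inner side. For $w=0$ there are neither shocks nor sonic
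points.

We introduce
\begin{equation}
\bar\Pi\equiv\frac1{S^2}\int_{x_-}^xS^2\left[2-b(1+\delta)\epsilon\right]dx,\qquad
\bar L\equiv\frac{\bar\Pi}{V}-1,\qquad \bar B\equiv\frac{V^2\bar L}{\epsilon}.
\end{equation}
Equation (\ref{e4}) shows that $(\Pi,L,B)=k(\bar\Pi,\bar L,\bar B)$. For $k=0$,
that is, for radiation or in general relativity, this is the familiar no-hair
argument (cf.~Ref.~\cite{hawking72}), and $\bar\Pi$ serves as an auxiliary
function. In all cases $\bar B$ obeys (\ref{d4}) with the explicit factor $k$
replaced by $1$. By (\ref{match}) and (\ref{d2}), that equation takes the form
$\bar B'=-[2q+o(1)]\bar B+o(1)$ for large $x$. Hence $\bar B\to0$ as
$x\to\infty$.

We further define the continuous functions
\begin{equation}
Z\equiv\sigma-q\bar\Pi,\qquad J\equiv\bar\Pi-(1+\delta)V=V(\bar L-\delta),\qquad
\Delta\equiv K-Z^2+n^2 .
\end{equation}
From (\ref{e1}), (\ref{e3}) and (\ref{e5}) we find
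\begin{gather}
\D Z=2n+K,\qquad \D J=-2\delta,\qquad
\D(\sigma-\bar\Pi)=K+nb(1+\delta)\epsilon,\label{ZJ}\\
K'=-2(\sigma-\nu)K=-2(Z+E_0J)K.\label{Kp}
\end{gather}
Since $S^2Z$, $S^2J$ and $S^2\bar\Pi$ vanish at $x_-$, we have $Z>0$ and
$\sigma>\bar\Pi$. That is,
\begin{equation}
Z>0,\qquad \bar B<1-H.\label{ineq2}
\end{equation}

The constraint (\ref{con}) gives
\begin{equation}
\Delta=2(q+k^2)\sigma\bar\Pi-(q^2+k^2)\bar\Pi^2+n^2-1-k^2+2EV\sigma-2Q,
\label{Delta1}
\end{equation}
or, in terms of the deviations,
\begin{equation}
\frac\Delta\epsilon=-4qh+\frac{2E_0}{\gamma}(1-\gamma H)\delta+2qn\bar B
+\bar L\left[2(q+k^2)(1-H)-(q^2+k^2)\bar B\right].\label{Delta2}
\end{equation}
In case (I), the functions $\bar\Pi$, $Z$, $J$ and $\Delta$ are bounded as
$x\to x_-$. In case (II), integration from the center gives
$EV=nE_0(1+\delta_c)x+o(x)$ and $\bar\Pi=(n-b\delta_c/3)x+o(x)$. Using
(\ref{Delta1}) and the relation $2q-3q^2-k^2=2wE_0/\gamma$, we then obtain
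\begin{equation}
J=-\frac23\delta_c\,x+o(x),\qquad
\Delta\to\frac{2wE_0}{3\gamma}\,\delta_c\qquad(x\to0).\label{center}
\end{equation}

\subsubsection{A maximum principle}

Let $f\equiv\Delta/K$. Geometrically,
$1-f=R^2[\tilde\nabla\ln(Re^{-\varphi/\beta})]^2$ for $\beta\ne0$. In the FRW
solution $Re^{-\varphi/\beta}$ is the comoving radius and $f=0$. Put
\begin{equation}
\W\equiv-\frac12Kf'=ZZ'+(Z^2-n^2)(\sigma-\nu)
=Z\left[\Delta-2q(\bar\Pi Z-n)\right]+E_0J(Z^2-n^2).
\end{equation}
This function is continuous across shocks. It is bounded in case (I) and is
$O(1/x)$ in case (II), so $S^2Kf'\to0$ at $x_-$. Also, $f\to0$ as $x\to\infty$,
by (\ref{Delta2}) and (\ref{d5}).

From (\ref{ZJ}) and (\ref{Kp}) we have $\D Z'=K'-2\sigma'Z$ and
$\D(\sigma-\nu)=2+K-2k^2-2E$. Therefore
\begin{equation}
\D\W=Z'^2+2Z(\sigma-\nu)(Z'-K)-2\sigma'Z^2+(Z^2-n^2)(2+K-2k^2-2E).
\end{equation}
We insert $Z'=K+2(n-\sigma Z)$ and Eq.~(\ref{e2}), and get
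\begin{align}
\D\W={}&\left[K+2(n-\sigma Z)\right]^2-2(n-\sigma Z)^2+K(Z^2-n^2)\nonumber\\
&+2Z^2(\Pi^2+EV^2)-4nZ\nu+2n^2(k^2+E).
\end{align}
By (\ref{e1}), the second line is a sum of squares. We thus arrive at
\begin{equation}
\D(Kf')=2K^2f-4\Sigma,\qquad
\Sigma\equiv(K+n-\sigma Z)^2+(\Pi Z-nk)^2+E(VZ-n)^2\ge0.\label{key}
\end{equation}
This equation has no singularity at sonic points.

Suppose that $f<0$ on a maximal interval $(x_1,x_2)$. By (\ref{key}), $S^2Kf'$ is
strictly decreasing there. Its limit at $x_1$ is not positive, whether or not
$x_1=x_-$. Hence $f'<0$ on the whole interval, and $f$ cannot tend to zero at
$x_2\le\infty$. This contradiction shows that $f\ge0$.

If $f(x_0)=0$ at some point, then $f'(x_0)=0$. Integrating $\D(Kf')\le2K^2f$
twice gives $f(x)\le C(x-x_0)^2\max f$ near $x_0$, the maximum being taken
between $x_0$ and $x$. So $f$ vanishes near $x_0$, and by connectedness
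everywhere. In that case $\Sigma=0$. Because
$K+n-\sigma Z=\Delta-q(\bar\Pi Z-n)$, we find $\bar\Pi=V=n/Z$. It follows that
$\bar B=h=0$, and $\delta=0$ by (\ref{Delta2}). This is the FRW solution, which
has a regular center and no inner horizon.

It remains to exclude the case in which $\Delta>0$ everywhere. We assume this in
the rest of this subsection.

\subsubsection{The sign of $J$}

We need three facts about $y=2h+E_0\delta-(k^2n/q)\bar L$.

(a) \emph{If $\delta\le0$ and $\bar B\le0$, then $h<0$ and $y<0$.} Indeed, since
$\gamma q<1$, Eq.~(\ref{Delta2}) gives
\begin{equation}
0<-(4q+2E_0\delta)h+2(q+k^2)(1-H)\bar L .
\end{equation}
The last term is not positive by (\ref{ineq1}), and $0<4q+2E_0\delta\le4q$. Hence
$h<0$, and so $1-H>n$. The same inequality now gives $0<-4qh+2k^2n\bar L$, which
implies $y<0$.

(b) \emph{If $\delta<0$ and $h\le0$, then $y<0$.} This follows from (a) when
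$\bar B\le0$, and from the definition of $y$ when $\bar B>0$.

(c) \emph{At a sonic point, $y=0$.} The function $V+w/V=\gamma Q/(EV)$ is $C^1$
away from shocks, even where $V$ is not. Equations (\ref{e5}) and (\ref{e6}) give
\begin{equation}
\frac{d}{ds}\left(V+\frac wV\right)=\left(1-\frac{w}{V^2}\right)(n+2h)-(1-w)y .
\end{equation}
At a sonic point $V+w/V$ takes its least possible value $2\sqrt w$, so this
derivative vanishes.

We now show that there is no point $x_1$ at which $\delta\le0$ and $J\le0$. Here
the two sides of a shock are counted as separate points. At such a point
$\bar L=\delta+J/V\le0$. Then $h<0$ and $y<0$ by (a), and $V^2\ne w$ by (c).

Suppose that $V^2>w$ at $x_1$. By (\ref{d2}), $\delta$ decreases outwards. Let
$(x_1,x_2)$ be the maximal interval on which $\delta<0$, $h<0$ and $V^2>w$. It
contains no shock, and $\delta$ decreases on it by (b). Since $\delta\to0$ as
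$x\to\infty$, the end point $x_2$ is finite, and $\delta<0$ there. It is not a
shock, because the inner side of a shock is subsonic. It is not a sonic point, by
(b) and (c). Hence $h(x_2)=0$. Then (a) and (\ref{ineq2}) give $0<\bar B<n$ at
$x_2$, and (\ref{d3}) gives
\begin{equation}
\dot h=\frac{1-\gamma q}{1-w}X+k^2\bar B\left(\bar B-\frac nq\right)<0 .
\end{equation}
This is impossible, since $h$ reaches zero from below.

Suppose instead that $V^2<w$ at $x_1$. Now $\delta$ decreases inwards. Let
$(x_0,x_1)$ be the maximal interval on which $\delta<0$ and $V^2<w$. It contains
no shock, and $(S^2J)'=-2S^2\delta>0$ on it. Therefore $J<0$, $\bar B<0$, $y<0$
and $\delta'>0$ there. If $x_0>x_-$, then $\delta$ and $J$ have negative limits at
$x_0$. This point is not a shock, because the outer side of a shock is
supersonic, and it is not a sonic point, by (a) and (c). The interval would then
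not be maximal, so $x_0=x_-$. But a negative increasing function $S^2J$ cannot
tend to zero at $x_-$. This case is also impossible.

It follows that $J'=-2\delta<0$, from both sides, at every zero of $J$.
Consequently, if $J\le0$ at one point, then $J<0$ at all larger $x$.

On the other hand, $J$ takes positive values arbitrarily close to the particle
horizon $s=s_P$. To see this, let $B^*(x)\equiv\sup_{[x,\infty)}|\bar B|$. For
large $x$, Eq.~(\ref{d1}) shows that $\epsilon$ is comparable to $s_P-s$, while
(\ref{d2}) and (\ref{d3}) give
\begin{equation}
|\dot\delta|\le C\left(|\delta|+|h|+\epsilon|\bar B|\right),\qquad
|\dot h|\le C\left(|\delta|+|h|+|\bar B|\right).
\end{equation}
We integrate from $s_P$, where $\delta=h=0$. Gronwall's inequality gives
$|\delta|+|h|=O(\epsilon B^*)$, and one more integration gives
$\delta=O(\epsilon^2B^*)$. Hence
\begin{equation}
\frac\Delta\epsilon=2qn\bar B+O(\epsilon B^*),\qquad
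\frac J\epsilon=\bar B+O(\epsilon B^*).\label{near}
\end{equation}
Since $\Delta>0$, we have $B^*>0$. Since $\bar B\to0$, there are arbitrarily
large $x$ at which $|\bar B|=B^*$. At these points $J$ has the same sign as
$\Delta$, by (\ref{near}). Combining this with the preceding paragraph, we obtain
\begin{equation}
J>0\qquad\text{for all }x>x_-.\label{Jpos}
\end{equation}

\subsubsection{The inner boundary}

By (\ref{Kp}), (\ref{ineq2}) and (\ref{Jpos}), the positive function $K$
increases monotonically inwards. It cannot tend to zero at $x_-$, so case (I) is
excluded.

In case (II), Eqs.~(\ref{center}) and (\ref{Jpos}) give $\delta_c\le0$. Since
$\Delta>0$, the limit of $\Delta$ in (\ref{center}) must then be zero. Thus
$F\equiv f/S^2=\Delta/(S^2K)$ is positive and tends to zero at the center. From
(\ref{key}) and (\ref{e3}),
\begin{equation}
(S^6KF')'=S^2(S^2Kf')'-f\,(2\sigma S^4K)'\le2\,(M-2-2\nu\sigma)\,S^6KF .
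\end{equation}
Near the center $M$ and $\nu\sigma$ are bounded, $S^6K$ is comparable to $x^4$,
and $S^6KF'=-2S^4(\W+\sigma\Delta)\to0$. Two integrations give
$F(x)\le Cx^2\sup_{(0,x]}F$. This forces $F=0$ for small $x$, contrary to
$\Delta>0$.

We conclude that \emph{for decelerating expansion, no asymptotically FRW
self-similar solution has a regular horizon inside the particle horizon, and the
only one with a regular center is the flat FRW solution.} In particular, there is
no black hole solution.

\subsection{Accelerating expansion case}

For $2+\kappa<0$ the equations are the same, but $\tau$ increases towards the
past. The time orientation entered Sec.~\ref{sec:main} only through the entropy
condition. Its conclusion therefore holds without change for solutions free of
shocks.

Black holes can be excluded even in the presence of shocks. The derivation from
(\ref{con2}) that $x_-=-\infty$ and $S\to0$ in case (I) did not use the entropy
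condition. A black hole event horizon must be reached by future-directed ingoing
light rays. Along these rays both $x$ and $\tau$ now tend to $-\infty$, so
$R=e^\tau S\to0$, and they meet no horizon of non-zero area. We conclude that
\emph{for accelerating expansion, no asymptotically FRW self-similar solution has
a regular black hole event horizon as its inner boundary, and the only shock-free
one with a regular center is the flat FRW solution.}

\section{Discussion and Summary}

We have treated the global problem for asymptotically FRW self-similar solutions
of Brans-Dicke theory, for $1\le\gamma<2$ and all $\omega$ for which the
self-similar FRW solution has positive energy density. Every such solution is
exactly FRW outside the cosmological horizon. Non-trivial solutions can be
attached at that horizon, as Ref.~\cite{mkm} suspected, so an asymptotic analysis
alone cannot decide whether black holes exist. Our global argument shows that
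neither a scalar wave, a weak discontinuity at a sonic point, nor a sequence of
shocks can lead to one. A PBH in such a universe cannot grow self-similarly with
the cosmological horizon.

The proof includes general relativity as the case $\beta=k=\Pi=0$. There it gives
an analytic proof of the non-existence results of Refs.~\cite{ch,bh} and extends
them to flows with shocks. It also shows that a self-similar blast wave with a
regular center cannot propagate into an exact decelerating flat FRW universe if
the equation of state is the same on both sides.

We have not classified the ways in which the non-trivial solutions of
Sec.~\ref{sec:family} terminate. Nor do we cover thin shells, a change of the
equation of state across a front as in Refs.~\cite{bh,nusser}, or solutions which
are self-similar only near the black hole.

The asymptotic condition cannot be relaxed to admit a solid angle deficit. For
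$\gamma=4/3$, every solution of general relativity solves the Brans-Dicke
equations with constant $\phi$, and this includes the Carr-Hawking black holes,
which have such a deficit~\cite{ch,chm}. Equation (\ref{key}) holds for solutions
with a deficit as well, and it may be useful for determining which deficits admit
a black hole when $\gamma\ne4/3$.

\end{document}
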